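\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfi}{\mathbf{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A short proof of increasing resolution]{A short proof of increasing resolution for linear inverse scattering problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the singular value estimates of Kow, Salo and Zou for the Herglotz operator and the linearized scattering matrix at frequency $\kappa$. Both problems amount to measuring a Fourier transform in $L^2(\mu)$ for some measure $\mu$. The stable region is read off from the $\mu$-mass of unit balls by Schur's test, and the decay in the unstable region comes from the Taylor series of the exponential function. The resulting decay rates are stronger than the original ones. We also show that one of the stated upper bounds fails in dimension two, and we prove the sharp estimate that replaces it.
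\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Inverse problems for the Helmholtz equation are severely ill-posed at any fixed frequency $\kappa$, but they behave better as $\kappa$ grows. This is often expressed through conditional stability estimates, following \cite{HI04,Isa11}. For a linear problem one can instead count the singular values of the forward operator that stay away from zero. Their indices form the \emph{stable region}, and the growth of this region with $\kappa$ is called \emph{increasing resolution}.

Kow, Salo and Zou \cite{KSZ25} established increasing resolution for two scattering problems in every dimension $n\ge2$. For the first problem and $n=2,3$, such estimates also follow from the Bessel function analysis in \cite{GS17a,GS17b}. The second problem is related to prolate spheroidal wave functions and Shannon numbers in \cite{ZAMZ24,HLZ26}, and a nonlinear counterpart is studied in \cite{LST26}. The purpose of this note is to deduce the theorems of \cite{KSZ25} from three elementary lemmas that serve both problems at once. Statement numbers for \cite{KSZ25} refer to its arXiv version.

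Throughout, the positive constants $c,C$ and the constants implicit in $\lesssim$, $\gtrsim$, $\sim$ depend only on $n$. The singular values of a compact operator are denoted by $\sigma_1\ge\sigma_2\ge\cdots$.

\subsection{Recovering the density of a Herglotz wave}

In the first problem one observes the wave
\[
P_\kappa f(x)=\int_{\mS^{n-1}}e^{\bfi\kappa\omega\cdot x}f(\omega)\,\rmd S(\omega)
\]
in the unit ball $B_1\subset\mR^n$ and seeks $f$. The normalized forward operator is
\[
A_\kappa:L^2(\mS^{n-1})\to L^2(B_1),\qquad A_\kappa f=\kappa^{\frac{n-1}{2}}P_\kappa f|_{B_1}.
\]

\begin{theorem}\label{thm:A}
For $n\ge2$ and $\kappa\ge1$ one has $\sigma_1(A_\kappa)\lesssim1$ and
\begin{subequations}
\begin{align}
&\sigma_j(A_\kappa)\sim1, && j\le c\kappa^{n-1},\label{eq:A-stable}\\
&\sigma_j(A_\kappa)\lesssim\exp\bigl(-\tfrac14j^{\frac1{n-1}}\bigr), && j\ge C\kappa^{n-1}.\label{eq:A-unstable}
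\end{align}
\end{subequations}
\end{theorem}

Using $\sigma_j\le\sigma_1$ for $j<C\kappa^{n-1}$, we get $\sigma_j(A_\kappa)\lesssim\exp(-\frac14\kappa^{-1}j^{1/(n-1)})$ for every $j\ge1$. Thus Theorem \ref{thm:A} contains \cite[Theorem 1.1]{KSZ25}.

\subsection{Linearized scattering by a potential}

The second problem concerns the scattering matrix of $\Delta+\kappa^2+q$. Its derivative at $q=0$ in the direction $h$, normalized as in \cite{KSZ25}, is the operator $F_\kappa(h)$ on $L^2(\mS^{n-1})$ with
\[
(F_\kappa(h)f,g)_{L^2(\mS^{n-1})}=\kappa^{\frac{n-1}2}\br{h,P_\kappa f\,\ol{P_\kappa g}}.
\]
The pairing on the right is that of distributions. The unknown $h$ lies in $H^{-s}_{\ol B_1}$, the space of elements of $H^{-s}(\mR^n)$ supported in $\ol B_1$, and $F_\kappa(h)$ is measured in the Hilbert--Schmidt norm.

\begin{theorem}[See also Theorem \ref{thm:refined}]\label{thm:F}
For $n\ge2$ and $\kappa\ge1$, the operator $F_\kappa:H^{-1/2}_{\ol B_1}\to\HS(L^2(\mS^{n-1}))$ satisfies
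\begin{subequations}
\begin{align}
&\sigma_j(F_\kappa)\sim1, && j\le c\kappa^{n},\quad n\ge3,\label{eq:F-stable}\\
&\sigma_j(F_\kappa)\sim\Bigl(\frac{\kappa^2}{\kappa+j}\Bigr)^{1/4}\gtrsim1, && j\le c\kappa^{2},\quad n=2,\label{eq:F-plane}\\
&\sigma_j(F_\kappa)\lesssim\exp\bigl(-\tfrac14j^{\frac1n}\bigr), && j\ge C\kappa^{n},\quad n\ge2.\label{eq:F-unstable}
\end{align}
\end{subequations}
Moreover $\sigma_1(F_\kappa)\lesssim\kappa^{\alpha(n)/2}$, where $\alpha(2)=\frac12$ and $\alpha(n)=0$ for $n\ge3$.
\end{theorem}

As before, it follows for every $j\ge1$ that
\begin{equation}\label{eq:all-j}
\sigma_j(F_\kappa)\lesssim\kappa^{\alpha(n)/2}\exp\bigl(-\tfrac14\kappa^{-1}j^{\frac1n}\bigr)
\lesssim\kappa^{\alpha(n)}\exp\bigl(-\tfrac14\kappa^{-\frac12}j^{\frac1{2n}}\bigr).
\end{equation}
The decay estimate of \cite[Theorem 1.3]{KSZ25} is the last expression multiplied by $j^{1/(2n)}$, with an unspecified constant in place of $\frac14$. Since \eqref{eq:F-unstable} has no growing prefactor, it shows that $\kappa^n$ is the exact order of the stable region.

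\begin{remark}
The only assertion of \cite[Theorem 1.3]{KSZ25} not contained in Theorem \ref{thm:F} is the upper bound $\sigma_j(F_\kappa)\lesssim1$ in the stable region when $n=2$. That bound is false: one has $\sigma_1(F_\kappa)\gtrsim\kappa^{1/4}$, as the example in Remark \ref{rem:example} shows directly. By \eqref{eq:F-plane}, it holds exactly in the part of the stable region where $j$ is comparable to $\kappa^2$.
\end{remark}

The two instability results \cite[Theorems 1.2 and 1.5]{KSZ25} follow in a common and stronger form.

\begin{theorem}\label{thm:instability}
Let $n\ge2$ and $\kappa\ge1$. Let $G$ be either $A_\kappa$ on $L^2(\mS^{n-1})$ or $F_\kappa$ on $L^2_{\ol B_1}$. Suppose that $\psi$ is non-decreasing and that $\norm{f}_{L^2}\le\psi(\norm{Gf})$ for all $f$ in this space with $0<\norm{f}_{H^1}\le1$. Then
\[
\psi(t)\gtrsim\max\bigl\{t,\ (\kappa+\log(1/t))^{-1}\bigr\},\qquad0<t\le1.
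\]
\end{theorem}

\subsection{Methods}

Both $A_\kappa^*$ and $F_\kappa$ have the singular values of a map $h\mapsto\br{\xi}^{-s}\hat h(\xi)$ into $L^2(\mu)$. For $A_\kappa^*$ the measure $\mu$ lives on a sphere of radius $\kappa$, and for $F_\kappa$ on a ball of radius $2\kappa$. We prove the following facts for a general measure.
\begin{enumerate}
\item If all unit balls have mass at most $a$, then $\sigma_1^2\lesssim a$.
\item If $j$ well separated unit balls have mass at least $a$, then $\sigma_j^2\gtrsim a$.
\item On $B_{2\kappa}$, the function $\hat h$ is exponentially close to its Taylor polynomial of degree $m$ once $m\ge C\kappa$.
\end{enumerate}
The sphere holds about $\kappa^{n-1}$ separated unit balls and the ball holds about $\kappa^n$. These numbers are also the dimensions, up to constants, of the polynomials of degree at most $C\kappa$ on the two sets. This is why the lower and upper bounds meet.

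The proofs in \cite{KSZ25} use a quantitative Agmon--H\"ormander asymptotic formula, smoothing estimates of all orders with explicit constants, singular values of Sobolev embeddings, and the coarea formula on $\mS^{n-1}\times\mS^{n-1}$. None of these is needed here, and neither are Bessel functions. From \cite{KSZ25} we keep the use of the max-min principle and the idea of writing $\norm{F_\kappa(h)}_{\HS}$ as a weighted norm of $\hat h$.

Each of the three facts adapts a classical idea. The first is an inequality of Plancherel--P\'olya type \cite{PP37}, which for the sphere is the bound of Agmon and H\"ormander \cite{AH76}. The second rests on diagonal dominance at separated points, as in Ingham's inequality \cite{Ing36} and Luecking's work on Toeplitz operators \cite{Lue87}. See \cite{EE21} for comparisons between eigenvalues and local masses in Bergman spaces. Polynomial truncation is a standard way to treat analytic kernels \cite{LR84}, and it is applied to Fourier concentration operators in \cite[Proposition 12.1]{Azi26}. Our contribution is to show that these ideas suffice for the theorems above, and to settle the two-dimensional case.

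\subsection{Organization}

Section \ref{sec:general} contains the three lemmas. They are applied to $A_\kappa$ in Section \ref{sec:Herglotz} and to $F_\kappa$ in Section \ref{sec:scattering}. Theorem \ref{thm:instability} is derived in Section \ref{sec:instability}.

\section{Singular values of restricted Fourier transform}\label{sec:general}

Let $0\le s\le\frac12$. We write $\hat h(\xi)=\br{h,e^{-\bfi x\cdot\xi}}$, $\br{\xi}=(1+\abs\xi^2)^{1/2}$ and
\[
Th(\xi)=\br\xi^{-s}\hat h(\xi),\qquad\text{so that}\quad\norm{h}_{H^{-s}}=(2\pi)^{-n/2}\norm{Th}_{L^2(\mR^n)}.
\]
For a finite positive Borel measure $\mu$ on $\mR^n$, let $T_\mu$ be $T$ regarded as an operator $H^{-s}_{\ol B_1}\to L^2(\mu)$. For any positive Borel measure $\nu$ put
\[
[\nu]=\sup_{\xi\in\mR^n}\nu(B(\xi,1)).
\]

\subsection{The stable region}

For a fixed $\phi\in C_c^\infty(\mR^n)$, the inequality $\br\eta\le\sqrt2\br\xi\br{\xi-\eta}$ and the rapid decay of $\hat\phi$ show that
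\begin{equation}\label{eq:kernel}
K_\phi(\xi,\eta):=\br\xi^{-s}\hat\phi(\xi-\eta)\br\eta^s\quad\text{satisfies}\quad\abs{K_\phi(\xi,\eta)}\lesssim\br{\xi-\eta}^{-n-1}.
\end{equation}
Splitting $\mR^n$ into cubes of diameter $1$ gives $\int\br{\xi-\eta}^{-n-1}\,\rmd\nu(\eta)\lesssim[\nu]$. Hence Schur's test yields, whenever $[\nu]$ and $[\nu']$ are finite,
\begin{equation}\label{eq:Schur}
\Bigl\|\int K_\phi(\,\cdot\,,\eta)g(\eta)\,\rmd\nu(\eta)\Bigr\|_{L^2(\nu')}^2\lesssim[\nu][\nu']\,\norm g_{L^2(\nu)}^2.
\end{equation}
We use this for two functions, chosen once and for all. The first is $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ near $\ol B_1$. The second is $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$. Note that $\operatorname{Re}\hat\chi\ge\cos1$ on $\ol B_1$.

\begin{lemma}\label{lem:upper}
One has $\norm{T_\mu}^2\lesssim[\mu]$ and $\norm{T_\mu}_{\HS}^2\lesssim\mu(\mR^n)$. In particular $T_\mu$ is compact.
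\end{lemma}

\begin{proof}
Since $h=\zeta h$, we have $Th(\xi)=(2\pi)^{-n}\int K_\zeta(\xi,\eta)Th(\eta)\,\rmd\eta$, and \eqref{eq:Schur} gives the first bound. For a Dirac mass this bound says that the functional $h\mapsto Th(\xi)$ has norm $\lesssim1$. Thus $\sum_k\abs{Te_k(\xi)}^2\lesssim1$ for an orthonormal basis $(e_k)$, and we integrate against $\mu$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $C_0=C_0(n)\ge1$ with the following property. If $\mu(B(\xi,1))\ge a>0$ for all $\xi$ in a set $E$ of Lebesgue measure $\abs E\ge C_0j$, then $\sigma_j(T_\mu)^2\gtrsim a$.
\end{lemma}

\begin{proof}
Put $C_0=(2M)^n$, where $M=M(n)\ge3$ is chosen below. Fewer than $j$ balls of radius $M$ cannot cover $E$, so we can successively pick $\lambda_1,\dots,\lambda_j\in E$ at mutual distances at least $M$. For $b\in\mC^j$ let
\[
h(x)=\chi(x)\sum_{l=1}^jb_l\br{\lambda_l}^se^{\bfi\lambda_l\cdot x},\qquad\text{so that}\quad Th(\xi)=\sum_{l=1}^jK_\chi(\xi,\lambda_l)b_l.
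\]
Applying \eqref{eq:Schur} with $\nu=\sum_l\delta_{\lambda_l}$ and with Lebesgue measure as $\nu'$ gives $\norm h_{H^{-s}}\lesssim\abs b$.

Take any points $\xi_k\in\ol B(\lambda_k,1)$ and consider the matrix $(K_\chi(\xi_k,\lambda_l))_{k,l=1}^j$. Since $\br{\xi_k}\le2\br{\lambda_k}$, its diagonal entries have modulus at least $2^{-s}\cos1>\frac13$. By \eqref{eq:kernel}, the moduli of the other entries in the $k$th row, or in the $k$th column, have sum
\[
\lesssim\sum_{l\ne k}\abs{\lambda_l-\lambda_k}^{-n-1}\lesssim\int_{\abs y\ge M-1}\abs y^{-n-1}\,\rmd y\lesssim M^{-1},
\]
because the balls $B(\lambda_l-\lambda_k,1)$ are disjoint. Fix $M$ so that these sums are at most $\frac16$. By Schur's test the off-diagonal part of the matrix has norm at most $\frac16$, and therefore
\[
\sum_{k=1}^j\abs{Th(\xi_k)}^2\ge\tfrac1{36}\abs b^2.
\]
This holds for every choice of the $\xi_k$. Choosing $\xi_k$ to minimize $\abs{Th}$ on $\ol B(\lambda_k,1)$, we obtain
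\[
\int\abs{Th}^2\,\rmd\mu\ge a\sum_{k=1}^j\abs{Th(\xi_k)}^2\ge\frac a{36}\abs b^2\gtrsim a\norm h_{H^{-s}}^2.
\]
In particular $b\mapsto h$ is injective. The functions $h$ thus form a space of dimension $j$, and the max-min principle proves the lemma.
\end{proof}

\subsection{The unstable region}

Here we use that $\sigma_j(T_\mu)\le\norm{T_\mu-Q}$ for every operator $Q$ of rank less than $j$.

\begin{lemma}\label{lem:Taylor}
Let $\kappa\ge1$ and $\mu(\mR^n)\lesssim\kappa^n$. Suppose either that $\mu$ is supported in $\ol B_{2\kappa}$ and $d=n$, or that $\mu$ is supported in $\kappa\mS^{n-1}$ and $d=n-1$. Then
\[
\sigma_j(T_\mu)\lesssim\exp\bigl(-\tfrac14j^{1/d}\bigr)\qquad\text{for }j\ge(240\kappa)^d.
\]
\end{lemma}

\begin{proof}
Let $m=\lceil j^{1/d}/4\rceil$, so that $m\ge60\kappa\ge8e^2\kappa$ and $m+1<j^{1/d}/2$. Write $e^{-\bfi t}=p(t)+r(t)$, where $p$ is the Taylor polynomial of degree $m$ at $0$, and define
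\[
Qh(\xi)=\br\xi^{-s}\br{h,\zeta(x)p(x\cdot\xi)}.
\]
The pairing is a polynomial in $\xi$ of degree at most $m$. On the support of $\mu$ such polynomials span a space of dimension at most $2(m+1)^d$. This is clear for $d=n$. On the sphere, the relation $\xi_n^2=\kappa^2-\xi_1^2-\dots-\xi_{n-1}^2$ reduces the exponent of $\xi_n$ to $0$ or $1$ without raising the degree. Hence $Q$, as an operator into $L^2(\mu)$, has rank at most $2(m+1)^d<j$.

For real $t$ we have $\abs{r(t)}\le\abs t^{m+1}/(m+1)!$ and $\abs{r'(t)}\le\abs t^m/m!$. If $\abs\xi\le2\kappa$, then $\abs{x\cdot\xi}\le4\kappa$ on the support of $\zeta$. Since $s\le1$, it follows that
\[
\abs{(Th-Qh)(\xi)}\lesssim\norm h_{H^{-s}}\norm{\zeta(x)r(x\cdot\xi)}_{H^1_x}\lesssim\kappa\frac{(4\kappa)^m}{m!}\norm h_{H^{-s}}.
\]
Now $(4\kappa)^m/m!\le(4e\kappa/m)^m\le(2e)^{-m}$ and $\kappa\le m$. Taking the norm in $L^2(\mu)$ gives
\[
\sigma_j(T_\mu)\lesssim m^{1+n/2}(2e)^{-m}\lesssim e^{-m}.\qedhere
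\]
\end{proof}

\section{Singular values of the Herglotz operator}\label{sec:Herglotz}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $s=0$ and let $\mu$ be the surface measure of $\kappa\mS^{n-1}$. For $h\in L^2(B_1)$, extended by zero, we have $A_\kappa^*h(\omega)=\kappa^{\frac{n-1}2}\hat h(\kappa\omega)$. Thus $\norm{A_\kappa^*h}=\norm{T_\mu h}$ for all $h$, and $\sigma_j(A_\kappa)=\sigma_j(T_\mu)$.

Since $\kappa\ge1$, a ball of radius $\frac12$ or $2$ centered on the sphere has mass $\sim1$. Hence $[\mu]\lesssim1$, and $\mu(B(\xi,1))\gtrsim1$ for all $\xi$ in the shell $E=\{\kappa-\frac12<\abs\xi<\kappa+\frac12\}$. As $\abs E\gtrsim\kappa^{n-1}$, Lemmas \ref{lem:upper} and \ref{lem:lower} give $\sigma_1\lesssim1$ and \eqref{eq:A-stable}. Lemma \ref{lem:Taylor} with $d=n-1$ gives \eqref{eq:A-unstable}.
\end{proof}

\section{Singular values of the linearized scattering matrix}\label{sec:scattering}

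By the definition of $P_\kappa$, the operator $F_\kappa(h)$ has the integral kernel $\kappa^{\frac{n-1}2}\hat h(\kappa(\theta-\omega))$, whose $L^2$ norm is $\norm{F_\kappa(h)}_{\HS}$. The relevant measure is therefore given by the known formula for the convolution of the surface measure with itself; see \cite{COS15} or \cite[Lemma 3.5]{KSZ25}. A proof is included at the end of this section.

\begin{lemma}\label{lem:density}
For every Borel function $g\ge0$ one has, with $\abs{\mS^0}=2$,
\[
\kappa^{n-1}\iint g(\kappa(\theta-\omega))\,\rmd S(\theta)\,\rmd S(\omega)=\abs{\mS^{n-2}}\int_{B_{2\kappa}}\frac{g(\xi)}{\abs\xi}\Bigl(1-\frac{\abs\xi^2}{4\kappa^2}\Bigr)^{\frac{n-3}2}\rmd\xi.
\]
\end{lemma}

Taking $g=\abs{\hat h}^2$ gives $\norm{F_\kappa(h)}_{\HS}=\norm{T_\mu h}$, where $\rmd\mu=w\,\rmd\xi$ on $B_{2\kappa}$ and
\[
w(\xi)=\abs{\mS^{n-2}}\,\frac{\br\xi^{2s}}{\abs\xi}\Bigl(1-\frac{\abs\xi^2}{4\kappa^2}\Bigr)^{\frac{n-3}2}.
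\]
So $F_\kappa$ and $T_\mu$ have the same singular values on $H^{-s}_{\ol B_1}$. We treat the whole range of $s$ considered in \cite[Remark 1.4 and Theorem 3.3]{KSZ25}.

\begin{theorem}\label{thm:refined}
For $n\ge2$, $\kappa\ge1$ and $0\le s\le\frac12$, the operator $F_\kappa:H^{-s}_{\ol B_1}\to\HS(L^2(\mS^{n-1}))$ satisfies
\begin{align}
\sigma_j&\gtrsim j^{\frac{2s-1}{2n}}, && j\le c\kappa^n,\label{eq:ref-lower}\\
\sigma_j&\lesssim\exp\bigl(-\tfrac14j^{\frac1n}\bigr), && j\ge C\kappa^n.\label{eq:ref-decay}
\end{align}
Moreover $\sigma_1\lesssim1$ if $n\ge3$, and $\sigma_1\lesssim1+\kappa^{s-1/4}$ if $n=2$.
\end{theorem}

\begin{proof}
If $1\le R\le\kappa$, then $w\gtrsim R^{2s-1}$ on $B_R$. Hence $\mu(B(\xi,1))\gtrsim R^{2s-1}$ for $\xi\in B_R$. Lemma \ref{lem:lower} with $E=B_R$ and $R=Cj^{1/n}$ gives \eqref{eq:ref-lower}. Lemma \ref{lem:density} with $g=\br\xi^{2s}$ shows that $\mu(\mR^n)\lesssim\kappa^n$, so Lemma \ref{lem:Taylor} with $d=n$ gives \eqref{eq:ref-decay}.

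By Lemma \ref{lem:upper}, it remains to bound $[\mu]$. If $n\ge3$, then $w\lesssim1+\abs\xi^{-1}$ and thus $[\mu]\lesssim1$. If $n=2$, the same bound for $w$ holds on $B_\kappa$, while
\begin{equation}\label{eq:edge}
w(\xi)\sim\kappa^{2s-\frac12}(2\kappa-\abs\xi)^{-\frac12},\qquad\kappa\le\abs\xi<2\kappa.
\end{equation}
A unit disc meets each circle $\abs\xi=\rho$ in a set of length $\lesssim1$, and it does so only for $\rho$ in an interval of length at most $2$. Polar coordinates then give $[\mu]\lesssim1+\kappa^{2s-1/2}$.
\end{proof}

The case $s=\frac12$ already gives \eqref{eq:all-j} and every valid assertion of \cite[Theorem 1.3]{KSZ25}. The argument below is needed only for the sharp bound in the plane.

\begin{proof}[Proof of Theorem \ref{thm:F}]
All claims except \eqref{eq:F-plane} follow from Theorem \ref{thm:refined} with $s=\frac12$. Let $n=2$ and $j\le\kappa^2/C_0$, and put
\[
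\delta=\max\{1,C_0j/\kappa\}\in[1,\kappa],\qquad E=\{2\kappa-\delta<\abs\xi<2\kappa\},\qquad a=(\kappa/\delta)^{1/2}.
\]
We must show that $\sigma_j^2\sim a$. By \eqref{eq:edge} we have $w\gtrsim a$ on $E$. Since $\delta\ge1$, this gives $\mu(B(\xi,1))\gtrsim a$ for $\xi\in E$. Also $\abs E\ge\kappa\delta\ge C_0j$, so $\sigma_j^2\gtrsim a$ by Lemma \ref{lem:lower}.

If $\delta=1$, then $\sigma_j^2\le\sigma_1^2\lesssim\kappa^{1/2}=a$. Otherwise $j\sim\kappa\delta$. Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $\mR^2\setminus E$ and to $E$. The bounds on $w$ give $[\mu']\lesssim a$ and $\mu(E)\lesssim\kappa^{3/2}\delta^{1/2}\sim aj$. Splitting $Th$ accordingly and using Lemma \ref{lem:upper}, we find
\[
\sigma_j(T_\mu)\le\norm{T_{\mu'}}+\sigma_j(T_{\mu''})\le\norm{T_{\mu'}}+j^{-1/2}\norm{T_{\mu''}}_{\HS}\lesssim a^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:example}
The growth of $\sigma_1$ in the plane is caused by backscattering, and it can be checked without any of the lemmas. Let $h=\chi(x)e^{2\bfi\kappa x_1}$, so that $\norm h_{H^{-1/2}}^2\lesssim\kappa^{-1}$. Identify $\mR^2$ with $\mC$ and write $\theta=e^{\bfi(u+v)}$, $\omega=-e^{\bfi(u-v)}$. Then $\kappa(\theta-\omega)=2\kappa e^{\bfi u}\cos v$. This point lies within distance $1$ of $2\kappa$ when $\abs u\le\frac14\kappa^{-1}$ and $\abs v\le\frac12\kappa^{-1/2}$, and there $\abs{\hat h}\ge\cos1$. Therefore
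\[
\norm{F_\kappa(h)}_{\HS}^2\gtrsim\kappa\cdot\kappa^{-3/2}\gtrsim\kappa^{1/2}\norm h_{H^{-1/2}}^2.
\]
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:density}]
By scaling we may take $\kappa=1$. Neither side changes when $g$ is rotated, so after averaging over rotations we may assume that $g(\xi)=g_0(\abs\xi)$. If $\varphi$ is the angle between $\theta$ and $\omega$, then $\rho=\abs{\theta-\omega}=2\sin(\varphi/2)$. Since $\sin\varphi=\rho(1-\rho^2/4)^{1/2}$ and $\rmd\varphi=(1-\rho^2/4)^{-1/2}\rmd\rho$, the left side is $\abs{\mS^{n-1}}\abs{\mS^{n-2}}$ times
\[
\int_0^\pi g_0(\rho)\sin^{n-2}\varphi\,\rmd\varphi=\int_0^2g_0(\rho)\rho^{n-2}(1-\rho^2/4)^{\frac{n-3}2}\,\rmd\rho.
\]
This is the right side in polar coordinates.
\end{proof}

\section{Consequences for instability}\label{sec:instability}

We pass from singular values to moduli of continuity by the argument of \cite[Appendix A]{KRS21} and \cite[Section 4]{KSZ25}.

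\begin{proof}[Proof of Theorem \ref{thm:instability}]
If $G=A_\kappa$, let $d=n-1$ and let $V_j$ be spanned by the first $j$ eigenfunctions of $-\Delta_{\mS^{n-1}}$. If $G=F_\kappa$, let $d=n$ and use the Dirichlet eigenfunctions of $-\Delta$ in $B_1$, extended by zero. By Weyl's law \cite[Section 8.3]{Tay11} the $j$th eigenvalue is $\lesssim j^{2/d}$, so $\norm f_{H^1}\le C_1j^{1/d}\norm f_{L^2}$ on $V_j$ with $C_1=C_1(n)$.

By the max-min principle there is $f\in V_j$ with $\norm f_{L^2}=1$ and $\norm{Gf}\le\sigma_j(G)$. The hypothesis applied to $\epsilon f$, where $\epsilon>0$, gives
\[
\psi(t)\ge\epsilon\qquad\text{whenever}\quad\epsilon\sigma_j(G)\le t\quad\text{and}\quad\epsilon C_1j^{1/d}\le1.
\]
We now use Theorem \ref{thm:A}, or Theorem \ref{thm:refined} with $s=0$. Since $\sigma_1(G)\lesssim1$, we may take $j=1$ and $\epsilon=ct$. For $j=\lceil(C\kappa+4\log(1/t))^d\rceil$ we have $\sigma_j(G)\lesssim t$, and we may take $\epsilon=cj^{-1/d}$. These two choices give the two lower bounds.
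\end{proof}

\end{document}
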